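\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}

\begin{center}
{\bf\Large Sharp tail and exact asymptotics of collisional clusters\\[2mm] for hard spheres at low density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract.} We study the backward cluster of a tagged particle in an equilibrium gas of $N$ hard spheres of diameter $\e$, with $\e^2N=1$. Pulvirenti and Simonella proved that its cardinality at time $t$ has a stretched exponential tail and mean $O(e^{Ct\log t})$. We show that the cardinality exceeds $k$ with probability at most $C\exp(-c\,k\,e^{-rt})$, for all $N$, $k$ and $t$, where $r$ is the growth rate given by the Boltzmann equation. This is optimal up to the constants $c$ and $C$. Moreover, the law and the mean of the cardinality agree with those of the Wild sum up to a relative error $(e^{rt}/N)^\alpha$. The kinetic prediction is thus asymptotically exact in the whole range $e^{rt}=o(N)$.

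\medskip\noindent
{\bf Keywords.} Hard spheres; Boltzmann--Grad limit; backward cluster; branching process.

\section{Introduction}

In a gas of hard spheres, the state of a particle at time $t$ is decided by the particles it has met, by those which these had met earlier, and so on. Together they form its backward cluster $BC(1)$. Backward clusters are the microscopic counterpart of the terms of Wild's expansion \cite{Wild}, and molecular chaos is expected as long as they are small compared with the whole system. Aoki, Pulvirenti, Simonella and Tsuji \cite{APST} proved that the mean cardinality computed from the homogeneous Boltzmann equation lies between two exponentials of time. They observed exponential growth in molecular dynamics as well, and left open the comparison of the two descriptions.

For $N$ spheres at equilibrium, Pulvirenti and Simonella \cite{PS} proved that, uniformly in the Boltzmann--Grad scaling,
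\begin{equation}\label{PSbound}
\PP\big(|BC(1)|=k\big)\le Ct\,\exp\big(-\tfrac14k^{1/(Ct)}\big),\qquad k>k_0(t).
\end{equation}
This bounds the mean by $O(e^{C't\log t})$, whereas they expected exponential growth. We know of no later improvement in the literature. Here we give the optimal form of \eqref{PSbound}, and we determine the asymptotic law of the cardinality for as long as it is $o(N)$.

This requires times of order $\log N$. The derivations of the linear Boltzmann equation for a tagged particle \cite{BLLS,BGS,Fou}, and of the nonlinear equation \cite{DHM}, reach at most a power of $\log\log N$, and we do not use them. We do borrow the change of variables of \cite{PS}, the idea of pruning trees that grow too fast \cite{BGS}, and the estimate on dynamical clusters of \cite{BGSS}. Comparisons with a Markov process of collision histories were made in \cite{MST,LT} for scatterers that do not interact with each other. Our main device is an analogue of Burke's theorem on queues \cite{Burke}.

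The results are stated in Section \ref{sec:main}, with an outline of the argument in Section \ref{sec:heur}. Section \ref{sec:proof} contains the proofs, except for four lemmas which are proved in the Appendix.

\subsection{Microscopic and kinetic clusters}

Take $N$ spheres of diameter $\e=N^{-1/2}$ on the torus $\mathbb T^3=[0,2\pi)^3$. When a sphere with velocity $v$ at $x$ meets a sphere with velocity $v_*$ at $x+\e\omega$, the velocities become
\[
v'=v-((v-v_*)\cdot\omega)\,\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\,\omega .
\]
The flow is defined almost everywhere \cite{CIP}. Let $\PP$ be the canonical Gibbs measure: the positions are uniform among the non-overlapping configurations, and the velocities are independent with the Maxwellian density $M$ of inverse temperature $\beta$.

The {\em forward cluster} of particle $1$ is $\{1\}$ at time zero, and any particle that collides with a member becomes a member. Such a collision is a {\em creation}. A collision between two members is a {\em recollision}. Let $n_N(t)$ be the number of members at time $t$. The backward cluster $BC(1)$ at time $t$ is obtained by running the same construction from $t$ back to $0$ and leaving out particle $1$. Since $\PP$ is stationary and reversible, $|BC(1)|$ has the law of $n_N(t)-1$. We write $S^N(t)=\EE|BC(1)|$.

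For the kinetic counterpart, put
\[
B(v,v_*,\omega)=(2\pi)^{-3}((v-v_*)\cdot\omega)_+M(v_*),\qquad \nu(v)=\int B\,dv_*d\omega,\qquad w(v)=1+|v|^2 .
\]
We call $w$ the {\em weight}; note that $\nu\asymp\sqrt w$. The {\em Boltzmann cluster} is the branching process which starts from one velocity of law $M$, and in which $v$ is replaced by $v',v_*'$ with intensity $B\,dv_*d\omega\,ds$. Let $n(t)$ be its cardinality. The probability that $n(t)=k+1$ is the integral of the $k$-th term of the equilibrium Wild sum of \cite{APST}. The mean is $\EE\,n(t)=\int Me^{t\LL}1\,dv$, where
\[
\LL f=\GG f-\nu f,\qquad \GG f(v)=\int B\,\big(f(v')+f(v_*')\big)\,dv_*d\omega .
\]
We recall two classical facts. Given $v_*$, the velocities $v'$ and $v_*'$ are antipodal, uniformly distributed points of the sphere with diameter $[v,v_*]$. Each of them has the intensity
\begin{equation}\label{kernel}
\mathsf k(v,v')=\frac{(2\pi)^{-3}}{|v-v'|}\,M_1\Big(v'\cdot\frac{v-v'}{|v-v'|}\Big),
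\end{equation}
where $M_1$ is the one-dimensional Maxwellian.

\begin{lem}\label{lem:spec}
The top $r$ of the spectrum of $\LL$ in $L^2(M\,dv)$ is a positive simple eigenvalue. There are an eigenfunction $\varphi$ and constants $c,C,\gamma>0$ such that, for $t\ge0$,
\[
cw\le\varphi\le Cw,\qquad |e^{-rt}e^{t\LL}1-\varphi|\le Ce^{-\gamma t}w,\qquad|\partial_te^{t\LL}1|\le Ce^{rt}w .
\]
\end{lem}

\section{Main results}\label{sec:main}

Constants denoted by $c$ and $C$ are positive and depend only on $\beta$.

\begin{thm}\label{thm:tail}
For all $N\ge1$, $t\ge0$ and $k\ge0$,
\[
\PP\big(|BC(1)|\ge k\big)\le C\exp\big(-c\,k\,e^{-rt}\big).
\]
\end{thm}

\begin{thm}\label{thm:law}
There is $\alpha>0$ such that, for all $N\ge1$ and $t\ge0$, the variables $n_N(t)$ and $n(t)$ can be coupled with
\[
\EE\,|n_N(t)-n(t)|\le C\,e^{rt}\Big(\frac{e^{rt}}N\Big)^{\alpha}.
\]
Moreover $e^{-rt}n(t)$ converges in $L^1$ to a variable $W$, with $\EE W=\int\varphi M\,dv$ and $\PP(W>x)\ge ce^{-Cx}$ for $x\ge1$.
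\end{thm}

\begin{cor}\label{cor}
For all $N$ and $t$,
\[
c\,\min(e^{rt},N)\le1+S^N(t)\le C\min(e^{rt},N).
\]
If $t\to\infty$ and $e^{rt}/N\to0$, then $S^N(t)\sim e^{rt}\int\varphi M\,dv$, and $e^{-rt}|BC(1)|\to W$ in law.
\end{cor}

The lower bound on the tail of $W$ shows that Theorem \ref{thm:tail} is optimal: the scale $e^{rt}$ cannot be reduced, and the decay in $k$ cannot be faster than exponential. The range in Corollary \ref{cor} is optimal too. Indeed $W$ is unbounded, while $e^{-rt}|BC(1)|$ is bounded when $e^{rt}\ge cN$. In that saturated regime we determine $S^N(t)$ only up to constants.

Theorem \ref{thm:tail} extends at once to initial densities bounded by a constant times the Gibbs density. We make no claim further away from equilibrium.

\subsection{A heuristic picture}\label{sec:heur}

The probability of a collision history is the product of the collision intensities, times the probability that the rest of the gas avoids the tubes swept by the cluster. In \cite{PS} the last factor is bounded by $1$. In the Boltzmann cluster it is $\exp(-\int\sum_i\nu(v_i)\,ds)$. The exponent is of the order of the cardinality, so we face a problem of large deviations.

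To recover this factor we refill the empty wake of the tubes, by letting them emit ghost particles at the equilibrium rate. Essentially, the refilled gas stays at equilibrium whatever the history, and the history becomes Markovian. The true gas and the refilled gas have the same history if the perturbations caused by the ghosts do not come back to the tubes.

These perturbations are again branching trees. To show that they rarely come back, we need the same estimate for a larger system of tubes. The argument is not circular, because a return is very unlikely. An error in the exponent for the larger system causes an error four times smaller for the original one, while the size only doubles. We can therefore iterate, starting from the trivial bound.

The perturbations grow faster than the cluster, so we refill only during the last $r^{-1}\log K$ units of time. The earlier history accounts for a fraction $1/K$ of the exponent. When $K$ is a small power of $\min(e^{rt},Ne^{-rt})$, the resulting errors are summable in time.

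\section{Proof of Theorems \ref{thm:tail} and \ref{thm:law}}\label{sec:proof}

We work with forward clusters. Changing $\beta$ amounts to changing the unit of time, so we choose $\beta$ such that $r=1$. We put $\kappa=\beta/4$ and ignore null sets. We often use the following standard fact: if points arrive with a predictable intensity $dI$ and $F$ is predictable, then
\begin{equation}\label{mart}
\exp\Big(\sum_{\rm points}F-\int(e^F-1)\,dI\Big)\quad\text{is a supermartingale.}
\end{equation}

\subsection{Integrals over explorations}

Let $\mu=(2\pi)^{-3}NM(v)\,dx\,dv$. Let $\Lambda=\sum_k\mu^{\otimes k}/k!$, restricted to configurations without overlaps. This measure is invariant under the hard-sphere flow. Let $\Xi_k$ be the mass of its $k$-particle part. Then $\Xi_{k+1}/\Xi_k\le N/(k+1)$, and $\Xi_{k+1}/\Xi_k\ge(1-\e/2)N/(k+1)$ for $k<N$. Hence
\begin{equation}\label{Xi}
\Xi_k\le e^{\e(N-k)_+}\,\Xi_N\qquad\text{for all }k.
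\end{equation}

An {\em exploration} is a rule for observing the gas. It starts from $m\le\sqrt N$ {\em roots}, the particles $1,\dots,m$. It places in the torus finitely many {\em lines}, that is, piecewise linear paths, each carrying a moving ball of radius $\e$. It may also place {\em caps}, that is, balls which exist for a single instant. When the centre of a particle not seen before enters a moving ball or lies in a cap, the time and the state of the particle are {\em recorded}. Lines and caps are determined by the {\em history}. This consists of the initial states of the roots, the records made so far, and auxiliary random variables independent of the gas.

Roots and recorded particles are followed by {\em real lines}, which obey the hard-sphere dynamics. The other lines are {\em probes}; they are straight and do not act on the particles. A line may start only at the position of an existing line or of a particle being recorded, or else together with a cap equal to its ball. The unrecorded particles therefore evolve as a hard-sphere system of their own, from which they are removed when recorded. The exploration without probes and caps is the forward cluster of the roots.

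The {\em ideal law} $\QQ$ of the history is defined as follows. The roots are independent with law $\mu/N$. A line in the state $(x,v)$ records a particle at $(x+\e\omega,v_*)$ with intensity $B\,dv_*d\omega\,ds$. A cap records a Poisson sample of $\mu$. Runs in which the rule ceases to make sense, for instance because real lines overlap, are discarded. Set
\[
d\Pi=\exp\Big(\int_0^t\sum_{\rm lines}\nu\,ds+\sum_{\rm caps}\mu({\rm cap})\Big)\,d\QQ .
\]
Thus $\Pi$ weighs a history by the product of the intensities of its records.

In the {\em refilled gas}, during an interval $[t_0,t]$, each line $(x,v)$ also emits particles at $(x+\e\omega,v_*)$ with the outgoing intensity
\begin{equation}\label{emit}
B(v,v_*,-\omega)\,dv_*d\omega\,ds .
\end{equation}
The emitted particles join the unrecorded ones. A run is {\em void} if an emitted particle overlaps an unrecorded one or lies in another ball, or if the evolution is undefined.

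\begin{lem}\label{lem:cv}
Let $q$ be the number of roots and records in a history on $[0,t]$.
\begin{enumerate}
\item[(i)] The law of the history satisfies $d\PP\le e^{C\e q}\,d\Pi$.
\item[(ii)] In the refilled gas, restricted to runs that are not void and have at most $\bar q$ emissions, the law of the history is at most
\[
(\bar q+1)\,e^{C\e q}\exp\Big(-\int_{t_0}^t\sum_{\rm lines}\nu\,ds\Big)\,d\Pi .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the case $t_0=t$, $\bar q=0$ of (ii). The input of a run consists of the roots, the auxiliary variables, the other particles at time zero, and the emissions. As reference measure take the product of $(\mu/N)^{\otimes m}$, the law of the auxiliary variables, $\Lambda$, and the intensities \eqref{emit}. The density of the input is at most
\[
\frac{N^m(N-m)!}{N!\,\Xi_N}\exp\Big(-\int_{t_0}^t\sum\nu\Big)\le\frac{e^{C\e m}}{\Xi_N}\exp\Big(-\int_{t_0}^t\sum\nu\Big).
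\]
The output consists of the history and the unrecorded gas at time $t$. It determines the input: run the gas backwards, insert the recorded particles at their times, and remove each particle that reaches a moving ball.

This injective map carries the reference measure to a restriction of $\Pi\otimes\Lambda$. As for the change of variables in \cite[Section 3.1]{PS}, one checks this by induction over the successive events. Between events the flow preserves $\Lambda$. For a fixed history, the flux of $\Lambda$ through the hypersurface where a particle touches a given ball is the product of $\Lambda$, for the other particles, and of the incoming intensity $B$ or the outgoing intensity \eqref{emit}. So an emission turns its intensity into flux of $\Lambda$, and a record turns flux of $\Lambda$ into a factor of $\Pi$. At a cap, $\Lambda$ is bounded by the product of its inside and outside parts.

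Finally, the unrecorded gas at time $t$ has between $N-q$ and $N-q+\bar q$ particles. We integrate it out using \eqref{Xi}.
\end{proof}

An exploration can be switched off at a stopping time $\sigma$ by deleting all its lines, so (i) holds for histories up to $\sigma$. Multiplying the intensities of the records by $Ce^{\kappa w(v_*)}$ gives a total intensity at most $C_0w(v)$ for a line and $C_0\mu({\rm cap})$ for a cap, for some constant $C_0$. Hence, if $\Omega$ is the total weight of the roots and of the records, (i) gives
\begin{equation}\label{expmom}
\EE\exp\Big(\kappa\,\Omega(\sigma)-C_0\int_0^\sigma\sum_{\rm lines}w\,ds-C_0\sum_{\rm caps}\mu({\rm cap})\Big)\le C_0^m .
\end{equation}
Fix $\lambda=1+16C_0/\kappa$. Let $U(s)$ be the total weight of the forward cluster. By conservation of energy it equals $\Omega(s)$, so it is nondecreasing. For $s_0\ge0$, $z\ge m$ and a suitable constant $C_1$,
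\begin{equation}\label{apriori}
\PP\Big(\int_0^{s_0}U\le z\ \text{ and }\ U(s)>C_1z\,e^{\lambda(s-s_0)}\text{ for some }s\ge s_0\Big)\le e^{-z}.
\end{equation}
Indeed, at the first such time $\sigma$ we have $\int_0^\sigma U\le z+U(\sigma)/\lambda$, and \eqref{expmom} applies.

\subsection{Three preliminary estimates}

Until the end of Section \ref{sec:window} we fix parameters with
\begin{equation}\label{par}
K\ge K_0,\qquad y\ge1,\qquad K^Ay\le N,\qquad0\le t_0\le t\le t_0+\log K,
\end{equation}
and we set
\[
D=Ky,\quad H=K^{2\lambda+3},\quad V=H^{60},\quad h=V^{-6},\quad\rho=\e^{0.9},\quad h_0=\e^{0.95}.
\]
Finitely many quantities of the form $V^C\e^c$ or $V^Cy/N$ will appear. The constant $A\ge1$ is chosen so large that they are all smaller than $h$. Then $K_0$ is chosen large.

The first estimate says that few particles are in crowded places.

\begin{lem}\label{lem:reg}
There are a constant $\tau_0>0$ and an event $\RR$, with $\PP(\RR^c)\le e^{-y}/2$, on which the following holds.
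\begin{enumerate}
\item[(a)] For $0\le i\le\tau_0^{-1}\log K$ there are sets of particles $\XX_i$, whose weights add up to at most $Cy\log K$, with two properties during $[t_0+i\tau_0,t_0+(i+2)\tau_0]$. No particle of $\XX_i$ collides with a particle outside $\XX_i$. At each time, the particles outside $\XX_i$ lying in any ball of radius $\ell\le1$ have total weight at most $C(\e^{-0.01}+N\ell^3)$.
\item[(b)] For every set $S$ of particles,
\[
\int_{t_0}^t\sum_{a\in S}\nu(v_a)\,\one\{a\text{ is within }2\rho\text{ of another particle}\}\,ds\le C(y+\e^{0.05}|S|)\log K .
\]
\end{enumerate}
\end{lem}

We write $\XX(s)=\XX_i$ for $t_0+i\tau_0\le s<t_0+(i+1)\tau_0$. By (a), the particles outside $\XX(s)$ move by at most $C\e^{0.94}$ during $[s,s+h_0]$.

Consider the free flights $x+uv$, with $|v|\le V$, leaving a point $x$ at time $s$. At time $s+u$ they have spatial density $u^{-3}$. So the Lebesgue measure of the velocities $v$ for which the flight enters, during $du$, the ball of radius $2\e$ around a path $(x_b,v_b)$ is at most
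\[
C\e^2(V+|v_b|)\,u^{-3}\,\one\{|x_b(s+u)-x|\le Vu+2\e\}\,du .
\]
We draw two consequences. First, on $\RR$,
\begin{equation}\label{hitreal}
\big|\{v:\text{the flight is within $2\e$ of a particle outside $\XX(s)$ at some }u\in[h_0,h]\}\big|\le CV^4h .
\end{equation}
Indeed the integral is at most $CV\e^2\int_{h_0}^hu^{-3}(\e^{-0.01}+NV^3u^3)\,du$, and the flights already within $2\e$ at $u=h_0$ contribute $C\e^{0.14}$. Second, let $\psi(d)=\e^2/(\e+d)^2$. For a straight path of speed at most $V$, at distance $d$ from $x$ at time $s$,
\begin{equation}\label{hitprobe}
\big|\{v:\text{the flight is within $2\e$ of the path at some }u\le h\}\big|\le CV^3\psi(d)\,\one\{d\le3Vh\}.
\end{equation}

The second estimate concerns {\em free families}. A free family is a branching process of straight lines that ignore each other. A line $(x,v)$ branches with intensity $B$ into $(x,v')$ and $(x+\e\omega,v_*')$. In a variant, used for ghosts, there is a third line $(x+\e\omega,v_*)$. The family starts from one line or from one branching. It is followed up to age $\log K$, and it is stopped when its total weight exceeds $V^2$. An {\em internal contact} occurs when two of its lines are within distance $\e$, unless they were born together less than $\e^{1/2}$ earlier.

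\begin{lem}\label{lem:fam}
\begin{enumerate}
\item[(a)] A free family is stopped with probability at most $K^\lambda V^{-2}$ times its mean initial weight.
\item[(b)] It has an internal contact with probability at most $V^C\e^{1/2}$. For $\ell\ge\e$, the mean time during which two of its lines are within distance $\ell$ is at most $V^C\ell$.
\item[(c)] Suppose that it starts within $\e$ of a given point, from one line whose velocity has a sub-probability density bounded by $CV$. At a given age $\ge h/2$, it meets a given ball of radius $\ell\ge\e$ with probability at most $V^C\ell^3$. It comes within $\e$ of a given path $(x_b,v_b)$, at some age $\ge h$, with probability at most $V^C\e^2(1+\int w(v_b)\,ds)$. If the starting point is instead uniform on the torus, these bounds hold at all ages.
\end{enumerate}
\end{lem}

The third estimate turns bounds for one family into large deviations for many. Suppose that, under an ideal law, at most $k$ families of lines are singled out. Family $i$ is started by the rest of the process and is driven by its own independent random variable $\zeta_i$. It evolves as a free family, with no influence on the rest, until it {\em dies} at the first of some prescribed {\em accidents}. An accident involves the family alone, or the family and one line or cap outside it. It may be triggered by an independent Poisson clock attached to a pair of lines. Some kinds of accident are declared {\em counted}.

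Given a run, keep the lines and caps outside family $i$ as they are. Let $p_i(u)$ be the probability that an independent copy of the free family would meet a counted accident by time $u$.

\begin{lem}\label{lem:death}
Let $F$ be the number of families $i$ that die by a counted accident at a time $u$ with $p_i(u)\le p$. Then $\QQ(F\ge3f)\le\binom kfp^f$ for every integer $f\ge1$.
\end{lem}

\subsection{Comparison with the ideal law}

Consider the forward cluster of $m\le\min(K,\sqrt K\,y)$ roots, its ideal law $\QQ$, and the event
\[
\CC=\Big\{\int_0^{t_0}U\le y,\quad U(t)\le D\Big\}.
\]

\begin{prop}\label{prop:comp}
There is an event $G\subset\CC\cap\RR$, with $\PP(\CC\setminus G)\le e^{-y}$, such that for every set $E$ of histories on $[0,t]$
\[
\PP(G\cap E)\le e^{Cy\log^2K}\,\QQ(E).
\]
\end{prop}

\begin{proof}
\step{Step 1: a sequence of explorations.}
We define explorations of levels $j=0,\dots,J$, where $J=\lceil(\lambda+1)\log_2K\rceil$, with ideal laws $\QQ_j$. Level $0$ is the cluster. Level $j+1$ contains the lines and caps of level $j$, which it can reconstruct from its own history, and adds the following ones.

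During $[t_0,t]$ the lines of level $j$ emit {\em ghosts} with the intensity \eqref{emit}. A ghost is a probe. It starts with a cap and founds a family, which grows by two rules.
\begin{itemize}
\item If a probe of the family records a particle, it is replaced by two probes with the post-collisional velocities. The particle, which is not deflected, joins the family as a real line.
\item If a real line of the family records a particle, the two collide and both belong to the family. A probe continuing the incoming trajectory of the particle is added.
\end{itemize}
So the probes are the particles that would be present if the ghost were real, and the real lines are those that would be absent.

A family and its probes are {\em young} until the family has age $h$, and {\em mature} afterwards. Each new mature probe makes {\em queries} at rate $1/h$; a query is a cap of radius $\rho$ centred at the probe. Each pair of mature probes, at least one of them new, raises an {\em alarm} at rate $\psi(d)/h$, where $d$ is their distance. A new family dies at the first of these accidents:
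\begin{enumerate}
\item[(d1)] its weight exceeds $V^2$, or it has an internal contact, or it records a particle while young;
\item[(d2)] one of its lines comes within $\e$ of a line outside the family (the initial contact with the emitter excepted), or lies in a cap of level $j$;
\item[(d3)] one of its queries contains a particle, recorded or not, or one of its real lines lies in a query of another new family;
\item[(d4)] one of its probes is involved in an alarm.
\end{enumerate}
At its death its probes are deleted. Its real lines go on as ordinary real lines, which create no probes. Level $j$ is not affected by any of this. Note that probes have speed at most $V$ and are at distance at least $\e$ from each other.

Call a set of emissions {\em harmless} if the refilled gas of level $j$, run with these emissions, is not void and has the same history as the true gas. {\em The ghosts whose families survive up to time $t$ form a harmless set.} To see this, take at each time the particles unrecorded at level $j$, remove the real lines of the surviving families, and add their probes. By (d1) and (d2), these real lines and probes meet no particle already recorded at level $j+1$, no other probe, and no ball or cap of level $j$. The exceptions are the initial contact with the emitter and the contacts between lines just born together, among which the two real lines, or the two probes, move apart. Meetings with unrecorded particles follow the two rules above. Hence this configuration follows the hard-sphere flow with the given emissions, and it produces the true records of level $j$.

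\step{Step 2: sizes.}
Put $U_0=U$. Let $U_{j+1}-U_j$ be the sum of two terms. The first is the weight of the new ghosts plus $h$ times the number of new queries. The second is twice the weight of the records made by lines and caps not of level $j$. By conservation of energy, $U_j$ bounds the total weight of the lines of level $j$. It also bounds the number of roots and records, and the number of probes created so far. There are at most $U_j/h$ caps, with total $\mu$-measure at most $\e^{1/2}U_j$.

Let $R_j$ be the event on which $\CC\cap\RR$ holds and, for every $i\le j$,
\begin{equation}\label{env}
U_i(s)\le D_i(s):=2^iD\,e^{\lambda(s-t_0)}\qquad\text{on }[t_0,t],
\end{equation}
and the integrated rate of the alarms, and of the queries containing a particle, introduced at level $i$ is at most $4Hy$. Note that $D_i\le Hy$. On $R_j$ we have, at level $j$,
\begin{equation}\label{alarm}
\int_{t_0}^t\Big(\sum_{\substack{\text{pairs of}\\ \text{mature probes}}}\psi(d)+\#\{\text{mature probes within $\rho$ of a particle}\}\Big)ds\le4JhHy .
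\end{equation}
We claim that
\begin{equation}\label{Rj}
\PP(R_j\setminus R_{j+1})\le3e^{-cD}.
\end{equation}
Let $\sigma$ be the first time at which \eqref{env} fails for $i=j+1$, on $R_j$. Then $\int_0^\sigma\sum w\le y+2D_j(\sigma)/\lambda$, and one of the two terms of $U_{j+1}-U_j$ exceeds $D_j(\sigma)/2$. This has probability at most $e^{-cD}$ for the first term by \eqref{mart}, and for the second by \eqref{expmom}. Next, each alarm and each query containing a particle kills a family, and under \eqref{env} there are at most $Hy$ families. By \eqref{mart} with $F=-1$, the integrated rate then exceeds $4Hy$ with probability at most $e^{-Hy}$. This proves \eqref{Rj}.

\step{Step 3: families that die young.}
Fix the gas and the auxiliary variables of level $j$, in $R_j$. The new ghosts then form a Poisson process, of total intensity at most $CHy\log K\le H^2y$. Call a ghost {\em obstructed} if its weight exceeds $V^2$, or if its straight flight, up to age $h$ and time $t$, meets a cap of level $j$ or comes within $\e$ of a particle or of a probe of level $j$. The initial contact with the emitter does not count. We show that
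\begin{equation}\label{obstr}
\text{the obstructed ghosts have total intensity at most }Cy\log K .
\end{equation}

We use the following {\em wake bound}. Consider freely moving ghosts that have met no moving ball of level $j$ since their emission. A given phase point at a given time comes from at most one such emission, and \eqref{emit} is the flux of $\mu$. So the intensity of these ghosts in phase space is at most $\mu$. They enter the ball around a path of velocity $v$ at rate at most $\nu(v)$, and those in a cap have intensity at most $\mu({\rm cap})$.

Call a probe {\em recent} if it was created less than $2h$ ago, and {\em exposed} if it is recent or within $\rho$ of a particle. By \eqref{alarm}, the time integral of the number of exposed probes is at most $CJhHy$. We first set aside the following ghosts, where $s$ is the time of emission.
\begin{itemize}
\item Those of weight larger than $V^2$, or emitted by a line faster than $V$. Their intensity is at most $CV^{-1}Hy\log K$.
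\item Those emitted by a real line that belongs to $\XX(s)$ or is within $2\rho$ of another particle. Their intensity is at most $Cy\log K$, by Lemma \ref{lem:reg}.
\item Those emitted by an exposed probe, by a probe within $2\e$ of a recent probe, or by a real line within $\rho$ of a probe. Each exposed probe accounts for boundedly many such emitters not already covered. So their intensity is at most $CVJhHy$.
\end{itemize}
Each remaining emitter has a velocity intensity bounded by $CV$. We sort its obstructed ghosts by their first obstruction. A probe that starts without a cap starts at the position of a probe or a particle, so its appearance is never a first obstruction.
\begin{itemize}
\item A cap, a recent probe, or a particle of $\XX(s)$. The ghost was not emitted inside the ball of such a probe or particle. The wake bound gives $C(\e^{1/2}Hy+VhHy+y\log K)$.
\item A particle outside $\XX(s)$. At time $s$ no other particle is within $\rho$ of the emitter. So this obstruction occurs after age $h_0$; in particular, a real emitter is not deflected before then. By \eqref{hitreal} the intensity is at most $CV^5hHy\log K$.
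\item A probe that is not recent. This probe existed and was mature at time $s$, so \eqref{hitprobe} applies. By \eqref{alarm}, emitters that are probes contribute at most $CV^4JhHy$. Real emitters lie outside $\XX(s)$ and at distance $d>\rho$ from the probe. By Lemma \ref{lem:reg}(a) and a dyadic decomposition, the sum over them of $\psi(d)\one\{d\le3Vh\}$ is at most $C(\e^{0.19}+Vh)$. They contribute at most $CV^5hHy\log K$.
\end{itemize}
This proves \eqref{obstr}.

An unobstructed ghost can die young only by meeting a new probe. By the wake bound, a given young ghost meets earlier young ghosts, still alive, with intensity at most $C(Vh+\e)$. So the expected number of meetings between young ghosts is at most $CVhH^2y\le Cy$.

If instead the probe belongs to a mature family, that family dies at the same instant. Almost surely this happens with only one unobstructed young ghost. Indeed, until its death the family is determined by the gas and by its own ghost, and the times at which two other ghosts first meet its probes are almost surely distinct.

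Let $F$ be the number of new families that die mature. By Markov's inequality, with conditional probability at least $3/4$,
\begin{equation}\label{dead}
\#\{\text{new families that die}\}\le2F+Cy\log K .
\end{equation}

\step{Step 4: families that die mature.}
Apply Lemma \ref{lem:death} under $\QQ_{j+1}$ to the new families, counting the accidents at age $\ge h$. The initial velocity of a ghost has a bounded density with Gaussian decay, uniformly in the emitter. Under \eqref{env} there are at most $Hy$ families, real lines and probes, the total weight is at most $Hy$, and there are at most $Hy/h$ caps.

By Lemma \ref{lem:fam}(a),(b), the accidents involving one family alone have probability at most $CK^\lambda V^{-2}+V^C\e^{1/2}$. This includes queries that find an unrecorded particle, since $N\rho^3=\e^{0.7}$. By Lemma \ref{lem:fam}(c), and since $\rho^3\le\e^2$ and $\int_{\mathbb T^3}\psi\le C\e^2$, the other accidents have probability at most $V^C\e^2Hy$. So $p_i\le H^{-102}$, and for integers $f\ge y$
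\begin{equation}\label{mature}
\QQ_{j+1}\big(\eqref{env}\text{ holds for }i\le j+1,\ F\ge3f\big)\le\big(eH^{-101}y/f\big)^f\le H^{-100f}.
\end{equation}

\step{Step 5: descending induction.}
We construct events $G_j\subset R_j$, depending on the gas and on the auxiliary variables of level $j$, and numbers $y_j\ge y\log^2K$, such that
\begin{equation}\label{ind}
\PP(G_j\cap E)\le e^{y_j}\QQ_j(E)\qquad\text{for all sets $E$ of histories of level }j.
\end{equation}
By Lemma \ref{lem:cv}(i) we can take $G_J=R_J$ and $y_J=C2^JK^{\lambda+1}y$.

Suppose that \eqref{ind} holds for $j+1$, and let $f=\lceil y_{j+1}/(50\log H)\rceil\ge y$. By \eqref{mature},
\[
\PP(G_{j+1},\,F\ge3f)\le e^{-y_{j+1}}.
\]
Let $G_j$ be the part of $R_j$ on which $G_{j+1}\cap\{F<3f\}$ has conditional probability at least $3/4$, given the gas and the auxiliary variables of level $j$. By Markov's inequality and \eqref{Rj},
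\begin{equation}\label{err}
\PP(R_j\setminus G_j)\le4\big(3e^{-cD}+\PP(R_{j+1}\setminus G_{j+1})+e^{-y_{j+1}}\big).
\end{equation}

Fix a point of $G_j$. Let $\pi$ be the probability that the Poisson set of new ghosts is harmless and has at most $Hy$ elements. By Step 1 and \eqref{dead}, with probability at least $1/2$ it acquires these properties after the removal of at most $f'=6f+Cy\log K$ points. If $L\le H^2y$ is the total intensity, the expected number of ways to achieve this by removing $i$ points is $\pi L^i/i!$, by the Mecke formula. Therefore
\[
\tfrac12\le\pi\sum_{i\le f'}L^i/i!\le\pi\,H^{2f'}e^y .
\]
A harmless set has the same density under this Poisson law as in the refilled gas, because the emitting lines are the same. So Lemma \ref{lem:cv}(ii) bounds $\EE[\pi\one_{G_j\cap E}]$. The exponent in that lemma differs from the total intensity in $\QQ_j$ only by the time interval $[0,t_0]$ and by the caps, which contribute at most $Cy$. Thus
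\[
\PP(G_j\cap E)\le2H^{2f'}e^y\,(Hy+1)\,e^{Cy}\,\QQ_j(E).
\]
This is \eqref{ind} with $y_j=\frac14y_{j+1}+Cy\log^2K$.

It follows that $y_0\le4^{-J}y_J+Cy\log^2K\le Cy\log^2K$. By \eqref{err}, $\PP(R_0\setminus G_0)\le4^{J+2}e^{-y\log^2K}\le e^{-y}/2$. We take $G=G_0$.
\end{proof}

\subsection{The cluster on a window of time}\label{sec:window}

For a function $f_s(v)$, let $\langle f\rangle_s$ be the sum of $f_s(v_i(s))$ over the members of the cluster.

\begin{prop}\label{prop:lln}
Let $m=1$ and $t_1\in[t_0,t]$. Suppose that $\partial_sf+\LL f=0$ and $|f|+|\partial_sf|\le w$ on $[t_1,t]$. Then
\[
\PP\Big(\CC,\ U(t_0)\le y,\ |\langle f\rangle_t-\langle f\rangle_{t_1}|>K^{-1/50}D\Big)\le2e^{-y}.
\]
\end{prop}

\begin{proof}
We work on $G\cap\{U(t_0)\le y\}$. By Proposition \ref{prop:comp} we may discard $O(K)$ sets of histories of $\QQ$-measure at most $\exp(-\frac12\sqrt K\,y)$ each. We call such sets negligible.

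\step{Step 1: recollisions.}
Cut the trajectory of each member during $[t_0,t]$ at the creations in which it takes part, and call the pieces {\em segments}. We show that, outside a negligible set, the number $R$ of segments containing a recollision satisfies
\begin{equation}\label{rec}
R\le K^{-1/9}D .
\end{equation}
At most $y$ segments start at $t_0$. The others start at a creation.

Divide $[t_0,t]$ into at most $CK^{1/4}\log K$ intervals $I$ of length at most $K^{-1/4}$, on each of which $\XX(s)$ is constant. Call a creation in $I$ {\em regular} if its parent, that is, the member involved, has taken part in no earlier creation in $I$, has speed at most $K$, and has no other member within $2\rho$.

Let $b_I$ be the number of creations in $I$, so that $\sum_Ib_I\le D$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:reg}(b), the integrated intensity of the other creations is at most
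\[
CK^{-1/4}\sum_I\sqrt{b_ID}+Cy\log K\le CK^{-1/8}D\log K .
\]
By \eqref{mart}, their number obeys the same bound, with a larger $C$, outside a negligible set.

Now fix $I$. The descendants of a regular creation in $I$, including the parent, form a family. There are at most $D$ of them, indexed by the members present at the beginning of $I$. A family dies when its weight exceeds $V^2$, when it has an internal contact, or when it touches a member outside the family. If it does not die, its two initial segments contain no recollision.

Mark each member independently with probability $1/K$. Count all accidents, except the contacts with outside members at age $<h_0$ and the contacts with marked outside members at age $<h$. Suppose that the marked members are exactly those in $\XX=\XX(s)$, $s\in I$. We check two facts.

First, a family whose parent is not in $\XX$ can die only by a counted accident. Up to age $h$ it does not touch $\XX$, by Lemma \ref{lem:reg}(a). A contact with an outside member at age $<h_0$ would link the parent to another particle, already a member at the time of the creation, by a chain of collisions within time $h_0$. The particles of the chain are outside $\XX$, and consecutive ones are initially within $C\e^{0.94}$. At most $C\e^{-0.01}$ such particles lie within $3\rho$ of the parent. So the chain cannot reach the distance $2\rho$, contrary to regularity.

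Second, $p_i\le1/K$. By \eqref{kernel}, after removing an event of probability $CV^{-2}$, each of the two initial velocities has density at most $CV$. A further branching before age $h$, while the weight is at most $V^2$, has probability at most $CVh$. The counted contacts before age $h$ then have probability at most $CV^5h$, by \eqref{hitreal}. The remaining accidents are bounded by Lemma \ref{lem:fam}, with (c) applied to each of the two initial lines.

Let $f_0=\lceil\sqrt K\,y\rceil$. By Lemma \ref{lem:death}, at least $3f_0$ counted deaths with $p_i\le1/K$ occur with $\QQ$-probability at most $(ey/f_0)^{f_0}\le e^{-f_0}$. Given the history, the marks equal any prescribed set of at most $Cy\log K$ members with probability at least $e^{-Cy\log^2K}$. So the histories for which {\em some} such set of marks gives $3f_0$ of these deaths form a negligible set. Outside it, at most $3f_0+Cy\log K$ families of $I$ die. Summing over $I$ gives \eqref{rec}.

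\step{Step 2: fast particles.}
Let $Y_u$ be the maximum over $[t_0,t]$ of the total weight of the members faster than $u$. Put $u_0=K^{1/40}$, so that $u_0^2R\le D/u_0^2$. Let $u\in\{u_0,4u_0\}$ and $\chi(v)=(|v|^2-4u^2)_+$. Then $Y_{4u}\le2\max_s\langle\chi\rangle_s$.

A creation increases $\langle\chi\rangle$ by at most $|v_*|^2\one\{\max(|v|,|v_*|)>u\}$. By \eqref{mart}, outside a negligible set, these increases add up to at most
\[
C\big(Y_u/u+De^{-cu^2}\big)\log K+CD/u_0^2 .
\]
Recollisions conserve $\langle|v|^2\rangle$. The function $|v|^2-\chi$ takes values in $[0,4u^2]$, and its jumps telescope along each segment. So recollisions change $\langle\chi\rangle$ by at most $4u^2R$ in total. Hence $Y_{4u}\le CY_u\log K/u+CD/u_0^2$. Starting from $Y_{u_0}\le D$ and using this twice, we get
\begin{equation}\label{fast}
Y_{16u_0}\le CD\log^2K/u_0^2 .
\end{equation}

\step{Step 3: the martingale.}
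Let $g=f\one\{|v|\le32u_0\}$. At any time $|\langle f-g\rangle|\le Y_{16u_0}$. Under $\QQ$, the difference $\langle g\rangle_t-\langle g\rangle_{t_1}$ is the sum of three terms.

The first is the sum of the jumps at recollisions. Telescoping along the segments bounds it by $Cu_0^2R\log K$.

The second is $\int\langle(\partial_s+\LL)g\rangle_s\,ds$. The function $|(\partial_s+\LL)g|$ is at most $Ce^{-cu_0^2}$ for $|v|\le16u_0$, and at most $Cu_0w$ otherwise. By \eqref{fast}, this term is at most $CD\log^3K/u_0$.

The third is the compensated sum of the jumps at creations. These jumps are at most $Cu_0^2$, and their integrated intensity is at most $CD\log K$. By \eqref{mart}, this term exceeds $D/u_0$ in absolute value on a set of $\QQ$-measure at most $2\exp(-cD/(u_0^6\log K))$, which is negligible.

Altogether the error is at most $CD\log^3K/u_0\le K^{-1/50}D$.
\end{proof}

The same comparison controls the beginning of the evolution.

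\begin{prop}\label{prop:tv}
There is $a>0$ such that, for $t\le a\log N$, the velocities of the forward cluster of particle $1$, as functions of time on $[0,t]$, are within $CN^{-a}$ in total variation of those of the Boltzmann cluster.
\end{prop}

\begin{proof}
We may assume that $N$ is large. Take $K=m=\lfloor N^{1/(A+1)}\rfloor$, $y=\sqrt K$, $t_0=0$ and $t\le(4\lambda)^{-1}\log K$. By \eqref{apriori}, $\PP(\CC^c)\le e^{-K}$.

Under $\QQ$, the descendants of the roots form $K$ families with independent uniform starting points. Let a family die when its weight exceeds $V^2$, when it has an internal contact, or when it touches an outside member, and count all accidents. On $\CC$, Lemma \ref{lem:fam} gives $p_i\le1/K$. By Lemma \ref{lem:death}, fewer than $3\lceil K^{3/4}\rceil$ families die, outside a set of $\QQ$-measure $e^{-K^{3/4}}$. A family that does not die is the forward cluster of its root, and it coincides with its free version. The velocities of the free versions are independent Boltzmann clusters.

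Fix a set $\mathcal A$ of velocity histories, and let $P(\mathcal A)$ be its probability for the Boltzmann cluster. By Hoeffding's inequality, the fraction of roots whose cluster lies in $\mathcal A$ is within $2K^{-1/8}$ of $P(\mathcal A)$, on $\CC$ and outside a set of $\QQ$-measure $3e^{-K^{3/4}}$. By Proposition \ref{prop:comp}, the same holds under $\PP$ outside an event of probability $3e^{-\sqrt K}$. We take expectations and use the symmetry of $\PP$.
\end{proof}

\subsection{The cardinality of the cluster}

Let $m=1$, and for integers $j\ge0$ put $\Phi_j=e^{-j}\langle\varphi\rangle_j$. This is the usual martingale normalization for branching processes \cite{Harris}. By Lemma \ref{lem:spec}, $\Phi_j\asymp e^{-j}U(j)$.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Fix $x\ge1$, and suppose that $\Phi_i\le x$ for all $i\le j$. Then $U(s)\le Cxe^s$ for $s\le j$. By \eqref{apriori}, outside an event of probability $e^{-xe^j}$,
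\begin{equation}\label{Ubound}
U(s)\le C_2\,xe^s\qquad\text{for }s\le j+1,
\end{equation}
with a constant $C_2\ge1$. Set
\[
K_j=\min\Big(e^{j/2},\ \big(N/(xe^j)\big)^{1/A}\Big),
\]
and suppose that $K_j\ge K_1$, where $K_1\ge\max(K_0,eC_2)$ is a constant. We apply Proposition \ref{prop:lln} with
\[
K=K_j,\quad y=C_2xe^{j+1}/K_j,\quad t=j+1,\quad t_0=t-\log K_j,\quad t_1=j,\quad f_s=c\,e^{j-s}\varphi .
\]
The conditions \eqref{par} hold, and \eqref{Ubound} implies $\CC$ and $U(t_0)\le y$. Since $y\ge xe^{j/2}$, we obtain
\begin{equation}\label{incr}
|\Phi_{j+1}-\Phi_j|\le Cx\,K_j^{-1/50},
\end{equation}
outside an event of total probability $3\exp(-xe^{j/2})$.

The integers with $K_j\ge K_1$ form an interval $[j_0,j_1]$, where $j_0=\lceil2\log K_1\rceil$ and $xe^{j_1+1}>K_1^{-A}N$. Over this interval $\sum K_j^{-1/50}\le CK_1^{-1/50}$. We fix $K_1$ so large that the right-hand sides of \eqref{incr} add up to at most $x/2$.

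By \eqref{apriori} with $s_0=0$, we have $\max_{i\le j_0}\Phi_i\le x/2$ outside an event of probability $Ce^{-cx}$. By induction, \eqref{Ubound} and \eqref{incr} hold for all $j\in[j_0,j_1]$, outside an event of probability $Ce^{-cx}$. For $s\ge j_1+1$, and for all $s$ if the interval is empty, we simply have $n_N(s)\le N\le Cxe^s$. Therefore
\begin{equation}\label{sup}
\PP\Big(\sup_{s\ge0}e^{-s}n_N(s)>Cx\Big)\le Ce^{-cx},
\end{equation}
which contains the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
We first show that, if $e^t/N\le\eta<1$ and the integer $j_*$ satisfies $\log(1/\eta)\le j_*\le t/2$, then
\begin{equation}\label{freeze}
\PP\big(|e^{-t}n_N(t)-\Phi_{j_*}|>\eta^c\big)\le C\eta .
\end{equation}
We may assume that $\eta$ is small. Take $x=C\log(1/\eta)$, so that the exceptional event of the previous proof has probability at most $C\eta$. Put $K=\eta^{-1/(2A)}$. For $j_*\le j\le t$ we have $K_j\ge K$. So \eqref{Ubound} holds up to time $t$, and summing \eqref{incr} gives $|\Phi_j-\Phi_{j_*}|\le CxK^{-1/50}$.

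Apply Proposition \ref{prop:lln} once more, with
\[
y=C_2xe^t/K,\quad t_0=t-\log K,\quad t_1=\lfloor t-\tfrac1{100}\log K\rfloor,\quad f_s=c\,K^{-1/100}e^{(t-s)\LL}1 .
\]
This $f$ is admissible by Lemma \ref{lem:spec}. Outside an event of probability $2e^{-y}\le2\eta$,
\[
\big|n_N(t)-\langle e^{(t-t_1)\LL}1\rangle_{t_1}\big|\le Cxe^tK^{-1/100}.
\]
By Lemma \ref{lem:spec} again, the bracket differs from $e^t\Phi_{t_1}$ by at most $Cxe^tK^{-\gamma/100}$. This proves \eqref{freeze}.

Let $N\to\infty$ at fixed $t$. By Proposition \ref{prop:tv}, the bounds \eqref{sup} and \eqref{freeze} pass to the Boltzmann cluster, without the condition $e^t/N\le\eta$. Hence $e^{-t}n(t)$ is Cauchy in probability and has uniformly exponential tails. It converges in $L^1$ to a variable $W$ with $\EE W^2<\infty$.

By Lemma \ref{lem:spec}, the conditional mean of $W$ given the initial velocity $v$ is $\varphi(v)$. For $x\ge1$ the event $\mathcal B=\{\varphi(v)\ge2x\}$ has probability at least $ce^{-Cx}$, and
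\[
2x\,\PP(\mathcal B)\le\EE[W\one_{\mathcal B}]\le x\,\PP(\mathcal B)+\big(\EE W^2\;\PP(W>x)\big)^{1/2}.
\]
This gives the lower bound on the tail of $W$.

It remains to construct the coupling. Put $\theta=e^t/N$. By \eqref{sup} we may assume that $\theta$ is small. If $t\le a\log N$, Proposition \ref{prop:tv} gives a coupling with $n_N(t)=n(t)$ outside an event of probability $CN^{-a}\le C\theta^a$. Otherwise take $j_*=\lfloor\frac a2\log N\rfloor$ and $\eta=\max(\theta,e^{-j_*})\le C\theta^c$. We couple the two clusters so that their values of $\Phi_{j_*}$ agree outside an event of probability $CN^{-a}$, and we apply \eqref{freeze} to both.

In either case $e^{-t}|n_N(t)-n(t)|\le C\theta^c$ outside an event of probability $C\theta^c$. On that event we use \eqref{sup} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound follows from Theorem \ref{thm:tail} and $n_N\le N$. Since $\EE\,n(t)\ge ce^t$, Theorem \ref{thm:law} gives the lower bound as long as $e^t\le\theta_1N$, for a small constant $\theta_1$. For later times we use that $S^N$ is nondecreasing and nonnegative. The asymptotic statements are immediate from Theorem \ref{thm:law}.
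\end{proof}

\subsection*{Appendix: Proofs of Lemmas \ref{lem:spec}, \ref{lem:reg}, \ref{lem:fam} and \ref{lem:death}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
The operator $\GG$ has the positive kernel $2\mathsf k$. It is self-adjoint and compact in $L^2(M\,dv)$, by the classical theorem of Hilbert and Grad \cite[Section 7.2]{CIP}. So the essential spectrum of $\LL$ is negative, whereas $r\ge\int M\LL1\,dv=\int M\nu\,dv>0$. By the Perron--Frobenius theorem, $r$ is an isolated simple eigenvalue with a positive eigenfunction. Let $\varphi$ be the projection of $1$ on it.

By \eqref{kernel}, $\GG$ maps $L^2(M\,dv)$ boundedly into $L^\infty$ of any ball. Moreover $\varphi=\GG\varphi/(\nu+r)$ is bounded below on balls. Conservation of energy gives $0\le\LL w\le C\sqrt w$. As $|v|\to\infty$, the ratio $|v'|^2/|v|^2$ becomes uniform on $[0,1]$, so $\LL w^{3/4}\sim\frac17\nu w^{3/4}$. Hence, outside a large ball $\mathcal O$,
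\[
(\LL-r)w\le-\tfrac r2w,\qquad(\LL-r)(w+w^{3/4})\ge0,\qquad\nu>\|\GG\| .
\]

Let $g_t=e^{t(\LL-r)}g_0$, with $|g_0|\le Cw$ and $\|g_t\|_{L^2}\le Ce^{-\gamma t}$ for some $0\le\gamma\le r/2$. Duhamel's formula gives $|g_t|\le C'e^{-\gamma t}$ in $\mathcal O$, where we take $C'\ge C$. Outside $\mathcal O$, the function $C'e^{-\gamma t}w$ is a supersolution. So $u_t=(|g_t|-C'e^{-\gamma t}w)_+$ satisfies $u_t\le\int_0^t\GG u_s\,ds$, and it vanishes by Gronwall's lemma in $L^2$. We apply this to $g_0=1$ and $g_0=\nu=\LL1$, with $\gamma=0$, and then to $g_0=1-\varphi$, with $\gamma>0$. This proves all the upper bounds.

For small $c$, the function $u=(c(w+w^{3/4})-\varphi)_+$ vanishes in $\mathcal O$ and satisfies $u\le\GG u/(\nu+r)$ outside. Taking $L^2$ norms gives $u=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Fix a time interval of length $\tau$ and a distance $\ell\ge\e$. Join two particles if they come within $\ell$ during the interval. Each connected component of the gas then evolves as if it were alone. Writing $w(\eta)$ for the total weight of a configuration $\eta$, we have
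\begin{equation}\label{tree}
\int_{|\eta|=k,\ \eta\text{ connected}}e^{\kappa w(\eta)}\,d\Lambda\le CN\big(CN\ell^2(\tau+\ell)\big)^{k-1}.
\end{equation}
This is the tree estimate of \cite{BGSS}, and we recall the argument. Fix the velocities. Let the joining distance first grow from $0$ to $\ell$ at unit speed, with frozen particles, and then run the dynamics. Components merge $k-1$ times. Before a merger, the two components can be translated rigidly with respect to each other. The translations producing a merger during $ds$, summed over all pairs of particles, have measure at most $C\ell^2k^{3/2}w(\eta)^{1/2}ds$. These relative translations and one global translation are coordinates with unit Jacobian. We integrate from the last merger to the first, and the ordering of the times gives a factor $1/(k-1)!$. The Gaussian integral of $e^{\kappa w}w^{(k-1)/2}$ is at most $C^kk^{(k-1)/2}$. With the factor $N^k/k!$ in $\Lambda$, this gives \eqref{tree}.

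By \eqref{Xi}, the expected sum of a function $F\ge0$ over the subconfigurations of the gas is at most $\int e^{|\eta|}F\,d\Lambda$. Consequently, let $X$ be the total weight of a collection of disjoint subconfigurations taken from a class $\mathcal B$. With $\kappa'=\kappa/3$,
\begin{equation}\label{bad}
\EE\,e^{\kappa'X}\le\exp\int_{\mathcal B}e^{|\eta|+\kappa'w(\eta)}\,d\Lambda .
\end{equation}

(a) Use the joining distance $\e$ on one of the intervals of length $2\tau_0$. For each dyadic $\ell\in[\e,2]$, cover space-time with $O(\ell^{-4})$ cubes of side $\ell$. The translates of a component $\eta$ that meet a given cube have measure at most $Cw(\eta)^{3/2}\ell^3$. So for small $\tau_0$, \eqref{tree} gives
\[
\int_{\eta\text{ connected, meets the cube}}e^{|\eta|+2\kappa'w(\eta)}\,d\Lambda\le C_3N\ell^3 .
\]
Call {\em bad} a union of components that all meet one cube and have total weight larger than $b=\e^{-0.01}+C_3N\ell^3/\kappa'$. For one cube, the integral in \eqref{bad} is at most $e^{-\kappa'b}e^{C_3N\ell^3}=\exp(-\kappa'\e^{-0.01})$. Its sum over the $O(\e^{-4})$ cubes is bounded.

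Let $\XX_i$ be the union of a maximal disjoint collection of bad sets. By maximality it has the two required properties, and $\EE\,e^{\kappa'w(\XX_i)}\le C$. By Jensen's inequality the same bound holds for the average of $w(\XX_i)$ over $i$. So this average is at most $Cy$ outside an event of probability $e^{-y}/4$.

(b) Use the joining distance $2\rho$ on consecutive intervals of length $\tau=\e^{0.3}$. Then $N\rho^2(\tau+\rho)\le2\e^{0.1}$. Call a component {\em heavy} if it has at least $25$ particles or weight larger than $\e^{-0.1}$, and {\em light} otherwise. By \eqref{tree} and \eqref{bad}, the total weight $X(s)$ of the heavy components, in the interval containing $s$, satisfies $\EE\,e^{\kappa'X(s)}\le C$.

Call a pair {\em cold} at time $s$ if its distance is at most $2\rho$ and its relative speed is at most $\e^{1/2}$. Let $X'(s)$ be the largest total weight of disjoint cold pairs. Since $N^2\rho^3\e^{3/2}=\e^{0.2}$, also $\EE\,e^{\kappa'X'(s)}\le C$. The particles of light components that belong to cold pairs have total weight at most $25X'(s)$, as one sees by choosing the heaviest cold pair in each component.

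In a light component the speeds are at most $\e^{-0.05}$ and the diameter is small, so its motion lifts to $\mathbb R^3$. By the theorem of Burago, Ferleger and Kononenko \cite{BFK}, the number of collisions among $k$ identical hard balls in $\mathbb R^3$ is bounded by a function of $k$. So a light component has boundedly many collisions. Between two of them, a pair that is not cold stays within $2\rho$ for a time at most $4\rho\e^{-1/2}=4\e^{0.1}\tau$. Hence the integral in (b) is at most
\[
C\int_{t_0}^{t_0+\log K}(X+X')\,ds+C\e^{0.05}|S|\log K .
\]
By Jensen's inequality and stationarity, the first term is at most $Cy\log K$ outside an event of probability $e^{-y}/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fam}]
Before it is stopped, the family has at most $V^2$ lines, of speed at most $V$.

(a) A branching increases the weight by at most $2w(v_*)$. So the mean weight grows at rate at most $\lambda$, and Markov's inequality applies.

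(b) Consider a new line and any other line present just after its birth. Given the past, their relative velocity lies in a given ball of radius $\delta$ with probability at most $C\delta^2$. Indeed $v_*$ has a bounded density. Given $v_*$, each of $v'$, $v_*'$ and $v'-v_*'$ is uniform on a sphere of radius at least $|v-v_*|/2$, and $|v-v_*|^{-2}$ has a bounded mean.

Hence, a time $u$ after the birth, the two lines are within $\ell\ge\e$ with probability at most $V^C(\ell/u)^2$, periodic images included. Bounding this also by $1$, integrating in $u$ and summing over pairs gives the second claim.

Summing it instead over $u\in\e\mathbb N$ with $\ell=CV\e$, we see that contacts at $u\ge\e^{1/2}$ have probability at most $V^C\e^{1/2}$. An earlier contact between lines not born together requires a branching within $5V\e^{1/2}$ of another line. The branching rates are at most $CV$, so by the second claim this has probability at most $V^C\e^{1/2}$ as well.

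(c) The offset of the starting point only enlarges the ball by $\e$. Replace the density of the initial velocity by $CV$ on $\{|v|\le2V\}$, which gives a measure of mass $CV^4$. Add a vector $b$, with $|b|\le V^{-3}$, to all the velocities of an unstopped family. The cross sections do not change. The product of the Maxwellians and the factor $\exp(-\int\sum\nu)$ change by a bounded factor, because $|b|V^2\log K\le1$. The positions at age $u$ are translated by $ub$.

So the probability of meeting a ball at age $u$ is at most $C$ times the measure of the families that have at most $V^2$ lines and meet the translated ball. Averaging over $b$ gives the bound $CV^4\cdot V^2\cdot(\ell V^3/h)^3=V^C\ell^3$. For a uniform starting point we average over translations instead.

Finally, cut the given path into at most $C\e^{-1}(1+\int w(v_b)\,ds)$ pieces, of duration and length at most $\e$. If the family comes within $\e$ of a piece, then at the beginning of that piece it has a line within $CV^2\e$ of the path. The bound just proved applies to each piece.
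\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:death}]
We start with an abstract statement. Let $\zeta_1,\dots,\zeta_f$ be distributed according to a product of finite measures $P_i$. Let $S_i(u)$ be sets increasing in $u$, and say that $\zeta_i$ is {\em discovered} at the first time $u$ with $\zeta_i\in S_i(u)$. Assume that the sets $S_i(u)$ depend only on the times and values of the discoveries made before $u$. We claim that the event that every $\zeta_i$ is discovered, at a time when $P_i(S_i(u))\le a_i$, has measure at most $\prod_ia_i$.

We argue by induction on $f$. Until the first discovery the sets are deterministic; let $\sigma_i(\zeta_i)$ be the discovery time they define. Condition on the first discovery time $u$ and on the variables discovered at that time. Each other $\zeta_j$ is restricted to $\{\sigma_j>u\}$, and its remaining allowance is $a_j-P_j(\sigma_j\le u)$. By induction, these variables contribute at most $\prod_j(a_j-P_j(\sigma_j\le u))_+$.

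Let $P_j'$ be the image under $\sigma_j$ of the restriction of $P_j$ to $\{P_j(S_j(\sigma_j))\le a_j\}$. Its mass is at most $a_j$, and we complete it to $a_j$ by an atom at infinity. The last product is at most $\prod_jP_j'(\sigma_j>u)$. Summing over the possible first discoveries therefore gives at most the total mass of $\bigotimes_jP_j'$, which proves the claim.

Now suppose that $F\ge3f$. For each of the $F$ families, choose a counted accident that kills it. If this accident involves another family dying at the same instant, draw an arrow to that family. A graph with out-degrees at most one can be coloured with three colours. So there is a set $I$ of $f$ of these families with no arrow between any two of them.

Fix $I$, for which there are $\binom kf$ choices. Regard the clocks linking a family $i\in I$ to lines outside the families of $I$ as part of $\zeta_i$, and condition on all the remaining variables. Run the process with the families of $I$ deleted. Let $S_i(u)$ be the set of values of $\zeta_i$ for which the free family meets a counted accident by time $u$, alone or with the lines and caps present. When $\zeta_i$ is discovered, reinstate family $i$ together with the effects of its death.

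Living families have no influence on the rest, and there are no arrows inside $I$. So on the event considered this procedure reproduces the actual run. Each $\zeta_i$, $i\in I$, is discovered at the death of family $i$, when the measure of $S_i(u)$ is at most $p_i(u)\le p$. By the claim, this has probability at most $p^f$.
\end{proof}

\end{document}
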